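# Quantum Inverse Freezing in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short-ranged chain cannot order in thermal equilibrium. Numerics on short chains have nevertheless suggested that an XXZ chain in a mirror-symmetric random field breaks its mirror symmetry in highly excited eigenstates, and only there. We prove this inverse freezing in the thermodynamic limit, without assuming localization, for Gaussian fields with an arbitrarily small density of very strong impurities. At every nonzero temperature almost all eigenstates have mirror-glass order, while no state of vanishing excitation energy density does. The second statement also holds for purely Gaussian fields of any strength. For bounded strong disorder with a weak interaction tail, we derive nearly maximal order from the level-attraction hypothesis used in current proofs of many-body localization.

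---

Thermal fluctuations destroy long-range order in one-dimensional systems with bounded short-range interactions [1]. If the eigenstate thermalization hypothesis [2] holds, individual eigenstates at finite energy density are disordered as well.

Many-body localization (MBL) offers a way out, because local integrals of motion [3] can preserve order in excited states [4]. MBL has been proved for strongly disordered chains under the hypothesis of limited level attraction (LLA) [5–7]. It has been proved unconditionally for an Ising chain with heavy-tailed weak links [7].

Iadecola and Schecter [8] proposed that localization can also produce order that the ground and ceiling states lack. They found this "mirror glass" in the mirror-symmetric random XXZ chain, using exact diagonalization and a strong-disorder argument. Later work treated ladders [9], described mirror resonances by an effective Ising model [10], and showed that mirror reflection combined with a spin flip forces spin transport [11]. The closest rigorous result is Ref. [12]. There, a deterministic Ising chain with a designed hierarchy of approximate mirrors is shown to localize upon heating. To our knowledge, spontaneous breaking of the exact mirror symmetry has not been proved in any of these models.

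In this paper we prove both halves of inverse freezing for the Hamiltonian of Ref. [8], with uniform hopping and interaction and independent on-site disorder. Theorem 1 gives order at every nonzero temperature when the Gaussian field is supplemented by dilute heavy-tailed impurities. Theorem 2 gives nearly maximal order at bounded disorder in a related chain, assuming LLA for the half chain only. Theorem 3 excludes order at both spectral edges, with or without impurities. Bulk order for the purely Gaussian chain is not proved here.

Take $L=2N$ sites. Label the right half by $x=1,\dots,N$, counting from the mirror, and the image sites by $\bar x$. With $z_x=n_x-\frac12$,

$$
H=\sum_{\langle xy\rangle}\Big[\frac t2\,(s^+_xs^-_y+\mathrm{H.c.})+\Delta z_xz_y\Big]+\sum_{x=1}^N\varepsilon_x\,(z_x+z_{\bar x}),\qquad \varepsilon_x=Wg_x+v_x. \tag{1}
$$

The $g_x$ are standard Gaussians and $W>0$. The impurity potential $v_x$ vanishes with probability $1-p$. Otherwise it equals $\pm\exp(e^{X})$, with a fair sign and $\mathbb P(X>s)=s^{-1/2}$ for $s\ge1$. All these variables are independent. The case $p=0$ is the model of Ref. [8], and the field distribution lies within $p$ of the Gaussian in total variation.

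Following Ref. [8], we use the polarization $\sigma_i=n_i-n_{\bar i}$ and the order parameter

$$
q(\psi)=\frac1{N^2}\sum_{i,j=1}^N\langle\psi|\sigma_i\sigma_j|\psi\rangle^2. \tag{2}
$$

Let $|E_n\rangle$ be any orthonormal eigenbasis at half filling, with $q_n=q(E_n)$ and Gibbs weights $w_n=e^{-\beta E_n}/Z_{1/2}$. Write $Z=\operatorname{tr}e^{-\beta H}$ for the unrestricted partition function. Constants $C,c$ never depend on $N$. "With high probability" means with probability tending to one as $N\to\infty$.

Localization and mirror symmetry alone do not produce order. At $\Delta=0$ and $t\ne0$, the orbitals are nondegenerate and have definite parity, so $\langle\sigma_i\rangle=0$ in each Slater eigenstate. Wick's theorem gives $\sum_y|\langle n_xn_y\rangle-\langle n_x\rangle\langle n_y\rangle|\le\frac12$, and hence $q\le1/N$ at any disorder.

The classical limit $t=0$ does not decide the matter either. There, any cluster of singly occupied pairs $(i,\bar i)$ bounded by empty or doubly occupied pairs can be reflected at no cost. A proof must show that interactions lift all of these degeneracies by more than the tunneling across the mirror.

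**Theorem 1.** *Let $t\Delta\neq0$, $W>0$ and $0<p<1$. For every real $\beta$ and every $\delta>0$ there are $q_0,a>0$ such that, for all large $N$, with probability at least $1-\delta$,*

$$
\sum_{n:\ q_n<q_0}w_n\le e^{-aN}. \tag{3}
$$

This includes $\beta=0$, the ensemble studied in Ref. [8]. The proof uses five lemmas. The first says that an observable coupled to a random parameter reaches its infinite-time average within a time polynomial in the Hilbert-space dimension. Write $O_\tau=\tau^{-1}\int_0^\tau e^{iHs}Oe^{-iHs}\,ds$.

**Lemma 1.** *Let $H=H_0+gO$ in dimension $\mathcal D$, where $O$ is Hermitian, $\|O\|\le1$, and $g$ has density at most $\rho$. Almost surely $O_\infty$ is a function of $H$, and $\mathbb E\|O_\tau-O_\infty\|^2\le2\rho\mathcal D^2/\tau$.*

*Proof.* Outside a finite set of $g$, the eigenvalue multiplicities are locally constant. First-order perturbation theory then makes $O$ a scalar on each eigenspace, which is the first claim.

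The sum $f_k(g)$ of the lowest $k$ eigenvalues is concave, with slope in $[-k,k]$. Where $E_k<E_{k+1}$,

$$
-f_k''=2\sum_{m\le k<n}\frac{|O_{mn}|^2}{E_n-E_m}.
$$

Integrating over $g$ and summing over $k$ gives $\mathbb E\sum_{E_m<E_n}|O_{mn}|^2/(E_n-E_m)\le\rho\mathcal D^2/2$. For $E_m\ne E_n$, time averaging multiplies $|O_{mn}|^2$ by at most $2/(\tau|E_n-E_m|)$. This bounds the Hilbert–Schmidt norm of $O_\tau-O_\infty$, and hence its operator norm. ∎

Strong fields act as weak links, as in studies of operator growth [13]. For $\Lambda>1$, call $x$ a *$\Lambda$-wall* if $|\varepsilon_x|\ge\Lambda$ and both neighbors have $|\varepsilon|\le\sqrt\Lambda$.

**Lemma 2.** *On any interval, let $H^\circ$ be obtained from $H$ by deleting the hopping on the bonds that touch two nonadjacent $\Lambda$-walls. There is a unitary $U$ with $\|U-1\|+\|UHU^\dagger-H^\circ\|\le C\Lambda^{-1/2}$.*

*Proof.* We use a Schrieffer–Wolff rotation [14]. Let $T_x$ be the hopping deleted at the wall $x$. Summing over the two walls, set

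$$
T=\sum T_x,\qquad H_f=\sum\varepsilon_xz_x,\qquad S=\sum[n_x,T_x]/\varepsilon_x,\qquad U=e^S.
$$

Then $[S,H_f]=-T$, so $UH_fU^\dagger=H_f-T+O(\|S\|\|T\|)$. Also $\|S\|\le C/\Lambda$. Since $S$ acts only on the walls and their neighbors, $\|[S,H-H_f]\|\le C\Lambda^{-1/2}$. ∎

Let $x_*$ be the site of the right half with the largest $|v_x|$, and let $D=\{x_*+1,\dots,N\}$. For $\zeta\in\{0,1\}$, let $K_\zeta$ consist of the terms of $H$ within $D$, plus the interaction on the bond $(x_*,x_*+1)$ evaluated at $n_{x_*}=\zeta$.

Put $\Lambda_k=\exp(4^k)$ and fix a large integer $k_0$. A *trap* is a site $i$ with $v_i=0$ and $|\varepsilon_i|\le1$ whose two neighbors are $\Lambda_{k_0}$-walls. This event has a probability $p_0>0$ independent of $N$. Call $i\in D$ *$\eta$-frozen* if every normalized eigenvector $\phi$ of $K_0$ or $K_1$ satisfies $\|(n_i-\nu_i(\phi))\phi\|\le\eta$ for some $\nu_i(\phi)\in\{0,1\}$.

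**Lemma 3.** *For each $\eta>0$ one can choose $k_0$ so that the following holds for large $N$. The probability that a given site is a trap, lies in $D$ at distance at least $2N^{2/3}$ from its ends, and is not $\eta$-frozen, is at most $\eta^2p_0$.*

*Proof.* Condition on $i$ being a trap. Given all other variables, $\varepsilon_i$ has a bounded density and $D$ is fixed, so Lemma 1 applies to $O=n_i$.

Let $I_k=[i-2^k,i+2^k]$ and $\tau_k=\Lambda_k^{1/4}$. Let $k_1$ be the largest $k$ with $2^k\le N^{2/3}$. Denote by $n^{[k]}_\tau$ the time average of $n_i$ under the Hamiltonian restricted to $I_k$.

A site is a $\Lambda_k$-wall with probability at least $ck^{-1/2}$, and disjoint triples of sites are independent. Exclude an event of probability at most $\sum_{k>k_0}2\exp(-c2^kk^{-1/2})$. Then every $I_k$ with $k_0\le k\le k_1$ has in its interior a $\Lambda_k$-wall on each side of $i$.

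Once these two walls are cut, the evolution of $n_i$ involves only the terms between them. By Lemma 2, replacing the Hamiltonian on $I_k$ by that on $I_{k+1}$, or by $K_\zeta$, therefore changes $n^{[k]}_{\tau_k}$ by at most $C\Lambda_k^{-1/4}$. For $k=k_0$ the walls are $i\pm1$ and the cut evolution fixes $n_i$. Thus $\|n^{[k_0]}_{\tau_{k_0}}-n_i\|\le C\Lambda_{k_0}^{-1/4}$.

Lemma 1 lets us lengthen the averaging time:

$$
\mathbb E\big\|n^{[k+1]}_{\tau_k}-n^{[k+1]}_{\tau_{k+1}}\big\|^2\le C\,4^{2^{k+2}}e^{-4^k/4}.
$$

For $K_\zeta$, it bounds the mean squared distance between the averages over times $\tau_{k_1}$ and $\infty$ by $C4^N\exp(-N^{4/3}/16)$.

Now alternately enlarge the interval and lengthen the time, from $k_0$ up to $k_1$, and finish with $K_\zeta$. The errors are summable, and their sum tends to zero as $k_0,N\to\infty$. By Markov's inequality, with conditional probability at least $1-\eta^2$, the operator $n_i$ is within $\eta/2$ of a function of $K_\zeta$ for both $\zeta$. Since $n_i$ has spectrum $\{0,1\}$, the site is then $\eta$-frozen. ∎

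The next lemma is where the interaction enters. Relabel $D$ as $1,\dots,m$. Up to an additive constant,

$$
K_\zeta(h)=\sum_{x<m}\Big[\frac t2(s_x^+s_{x+1}^-+\mathrm{H.c.})+\Delta n_xn_{x+1}\Big]+\zeta\Delta n_1+\sum_xh_xn_x,
$$

where $h_x-\varepsilon_x$ is deterministic and at most $|\Delta|$ in size. Denote the eigenvalues by $E^\zeta_a$. For fixed $\zeta,\zeta'$, consider

$$
\Gamma=E^\zeta_a+E^{\zeta'}_b-E^\zeta_{a'}-E^{\zeta'}_{b'}. \tag{4}
$$

For $\zeta=\zeta'$, call $\Gamma$ *trivial* if $\{a,b\}=\{a',b'\}$. For $\zeta\ne\zeta'$, call it trivial if $(a,b)=(a',b')$, or if the two pairs are the two orderings of the empty and full states.

**Lemma 4.** *Let $t\Delta\ne0$, $3\le m\le N$, and $h=h^0+Wg$ with $|h^0_x|\le V$. Put $\omega_0=(2+V)^{-2^{17N}}$. For large $N$, uniformly in $h^0$, $V$ and real $\omega$,*

$$
\mathbb P\big(|\Gamma-\omega|\le\omega_0\ \text{for some nontrivial }\Gamma\big)\le e^{-N^2}.
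$$

*Proof.* We first show that no nontrivial $\Gamma$ is constant in $h$. Take $R>2\max_\zeta\|K_\zeta(0)\|$ and define

$$
\Omega=\{h\in\mathbb C^m:\ |h\cdot(a-b)|>R\ \text{ for all }a\ne b\in\{0,1\}^m\}.
$$

This set is connected, because any path avoiding the hyperplanes $h\cdot(a-b)=0$ can be dilated into it. On $\Omega$ the eigenvalues lie in disjoint discs around the points $h\cdot a$. They are therefore holomorphic and labeled by occupation patterns. Along rays to infinity,

$$
E^\zeta_a=h\cdot a+\Delta\sum_xa_xa_{x+1}+\zeta\Delta a_1+o(1).
$$

Suppose $\Gamma$ is constant on $\Omega$. The linear terms force $a+b=a'+b'$. Put $s=a-b$, $s'=a'-b'$ and $f(x,y)=s_xs_y-s'_xs'_y$, and note that $|s_x|=|s'_x|$. The constant terms give

$$
\frac{2\Gamma}{\Delta}=\sum_{x<m}f(x,x+1)+(\zeta-\zeta')(s_1-s'_1). \tag{5}
$$

Next choose a real $\hat h$ with $\hat h_x=\hat h_{x+1}$ and no other integer relation. Follow the segment $h=\lambda\hat h+u(e_x-e_{x+1})$ for $|u|\le R$, with $\lambda$ large. Both endpoints lie in $\Omega$.

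As $\lambda\to\infty$, the spectrum splits into widely separated single levels and pairs. Each pair consists of two patterns related by exchanging $x$ and $x+1$. It is described, uniformly in $u$, by a $2\times2$ Hermitian matrix with off-diagonal entry $t/2$. Hence the spectrum stays simple along the segment, and the eigenvalues are holomorphic near it.

Passing through these avoided crossings exchanges the entries $x$ and $x+1$ of every label. By analytic continuation, the exchanged quadruple has the same constant value of $\Gamma$. Such exchanges generate all permutations, so the right side of (5) takes the same value for *every ordering of the sites*.

If $\zeta\ne\zeta'$, reversing an ordering shows that $s_x-s'_x$ is independent of $x$. In either case, comparing an ordering $x_1,\dots,x_m$ with its cyclic shift then gives $f(x_1,x_2)=f(x_m,x_1)$. So $f$ is constant on pairs of distinct sites.

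A nonzero constant would require $s'_xs'_y=-s_xs_y\neq0$ on all three sides of a triangle, which is impossible. Thus $f=0$ and $s'=\pm s$. If $\zeta\ne\zeta'$ and $s'=-s\ne s$, then $s_x$ is a nonzero constant, which is the empty–full case. In every case $\Gamma$ is trivial.

To make this quantitative we form a polynomial, a standard device for proving generic nondegeneracy [15]. Rescale energies so that $t=2$, and set

$$
P(h,h')=\prod_{j,k}\big[\Gamma_j(h)-\Gamma_k(h')\big],
$$

where $j,k$ run over the nontrivial quadruples. There are at most $d=256^N$ factors.

The product is symmetric in the eigenvalues of each $K_\zeta$, apart from the empty and full eigenvalues, which are themselves integer polynomials. So $P$ is an integer polynomial in $(\Delta,h,h')$ of degree at most $d$. It is bounded by $(CN)^d$ when all arguments have modulus one. By the first part of the proof, it does not vanish identically for any real $\Delta\ne0$.

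Let $G(\Delta)$ be the sum of the squared coefficients of $P$ in $(h,h')$. It is an integer polynomial of degree at most $2d$, with coefficients at most $(CN)^{2d}$, and it is positive for real $\Delta\ne0$. Fix an interval with rational endpoints that contains our $\Delta$ but not $0$. We bound the minimum of $G$ on it.

- At an endpoint, $G\ge e^{-Cd}$. The same bound holds everywhere if $G$ is constant.
- A critical value of a nonconstant $G$ is a nonzero root of the resultant $\operatorname{Res}_\Delta(G',w-G)$. This is a nonzero integer polynomial in $w$, with coefficients at most $\exp(Cd^2\log N)$.

Cauchy's root bound therefore gives $G(\Delta)\ge\exp(-Cd^2\log N)$. By Parseval's identity, $|P|^2\ge G(\Delta)$ at some point with all $|h_x|=|h'_x|=1$.

Let $g'$ be an independent copy of $g$, and put $F(g,g')=P(h^0+Wg,\,h^0+Wg')$. Expand $F$ in Hermite polynomials and use $|\mathrm{He}_k(w)|\le(|w|+\sqrt k)^k$. Cauchy–Schwarz bounds the value at the point just found by $\|F\|_2\,[Cd(2+V)]^d$, where $\|F\|_2^2=\mathbb EF^2$. Hence

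$$
\log\|F\|_2\ge-C\,2^{16N}\log N\,\log(2+V).
$$

Suppose the event of the lemma occurs for both $g$ and $g'$, and all their entries are at most $N^2$ in size. Then one factor of $F$ is at most $2\omega_0$, so for large $N$

$$
|F|\le2\omega_0\,[CN^3(2+V)]^d\le\omega_0^{1/2}\|F\|_2 .
$$

The Carbery–Wright inequality [16] states that a nonzero polynomial of degree at most $d$ in Gaussian variables obeys $\mathbb P(|F|\le u\|F\|_2)\le Cd\,u^{1/d}$, with $C$ universal. The square of the probability in the lemma is thus at most $Cd\,\omega_0^{1/(2d)}+4Ne^{-N^4/2}$. This is below $e^{-2N^2}$ for large $N$. ∎

The last lemma removes the half-filling constraint.

**Lemma 5.** *For every real $\beta$ and $0\le p<1$, $N^{-1}\log(Z/Z_{1/2})\to0$ in probability.*

*Proof.* Delete the central bond, every $\ell$th bond of each half, and all bonds touching the outermost $\theta N$ sites of each half. This changes both logarithms by at most $C|\beta|(\theta+1/\ell)N$.

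Choose $A$ with $\mathbb P(|\varepsilon_x|\le A)>\frac12$. With high probability, at least $\theta N$ of the isolated sites have $|\varepsilon_x|\le A$. Call all such isolated sites spare.

Let $M$ be the magnetization of the other sites in their unrestricted Gibbs state. Within each half the blocks are independent. Their contributions to $M$ have mean zero, because the law of $\varepsilon_x$ is symmetric. Thus $\mathbb E\langle M^2\rangle\le C\ell N$, and with high probability the event $|M|\le\theta N/2$ has Gibbs weight at least $\frac12$.

The spare sites can cancel any such $M$. For the cut chain this gives $Z/Z_{1/2}\le2\cdot4^{\theta N}e^{2|\beta|A\theta N}$. Let $\theta\to0$ and $\ell\to\infty$. ∎

*Proof of Theorem 1.* Put $u=\delta/4$. Since $x_*$ is uniformly distributed, $2\le x_*\le(1-u)N$ with probability tending to $1-u$. We work on this event.

The two largest values of $X$, divided by $N^2$, converge in law to the two largest points of a Poisson process with continuous intensity. With high probability they therefore differ by more than $13N$. Setting $V=|\Delta|+\max_{x\ne x_*}|v_x|$, we obtain

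$$
|v_{x_*}|\ge(2+V)^{2^{18N}}.
$$

Also $\max_x|g_x|\le N$ with high probability. Then $x_*$ and $\bar x_*$ are $\Lambda$-walls with $\Lambda=|v_{x_*}|/2$, and $\Lambda^{-1/2}/\omega_0\to0$.

Cut both walls. The eigenvectors of $H^\circ$ can be chosen as products $\chi\otimes\phi\otimes\phi'$. Here $\chi$ lives on the inner region, including the walls, and has definite wall occupations $\zeta,\zeta'$. The factors $\phi,\phi'$ are eigenvectors of $K_\zeta$ on $D$ and of $K_{\zeta'}$ on its mirror image.

Sectors with different $\zeta+\zeta'$ are separated in energy by order $\Lambda$. Within a sector, every energy difference has the form $\Gamma-\omega$, where $\omega$ is one of at most $16^N$ differences of inner energies. These do not depend on the Gaussian variables in $D$.

Apply Lemma 4, conditionally on $v$ and on the inner fields, and take a union bound. With high probability, eigenvectors of $H^\circ$ whose energies differ by at most $\omega_0$ share the same unordered pair $\{\phi,\phi'\}$.

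Lemma 2 gives $\|(H^\circ-E_n)U|E_n\rangle\|\le C\Lambda^{-1/2}$. Consequently *every* eigenstate of $H$ has the form

$$
|E_n\rangle=\chi_1\otimes\phi\otimes\phi'+\chi_2\otimes\phi'\otimes\phi+o(1), \tag{6}
$$

with $\|\chi_1\|,\|\chi_2\|\le1$ and an error uniform in $n$.

If $i$ is $\eta$-frozen, put $d_i=\nu_i(\phi)-\nu_i(\phi')$. Up to $2\eta$, the operator $\sigma_i$ acts as $d_i$ on the first term of (6) and as $-d_i$ on the second. For frozen $i,j$, including $i=j$, it follows that

$$
\langle\sigma_i\sigma_j\rangle_n=d_id_j+O(\eta).
$$

Let $\mathcal T$ be the set of traps in $[(1-u)N+2N^{2/3},\,N-2N^{2/3}]$. By the law of large numbers, $|\mathcal T|/N\to up_0$. By Lemma 3 and Markov's inequality, at most $\eta up_0N$ of these traps fail to be frozen, except with probability $\eta$. With $\Sigma=\sum_{i\in\mathcal T}\sigma_i^2$, we obtain for all $n$

$$
N^2q_n\ge\langle\Sigma\rangle_n^2-C_1\eta\,|\mathcal T|^2, \tag{7}
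$$

where $C_1$ is an absolute constant.

It remains to show that traps are thermally active. For $0\le\lambda\le1$, the terms of $\beta H+\lambda\Sigma$ that touch a trap $i$ or its image have total norm at most $r=1+|\beta|(1+2|t|+|\Delta|)$. Let $Y$ be the sum of the other terms. Jensen's inequality in a joint eigenbasis of $Y$ and $\sigma_i^2$ gives

$$
\operatorname{tr}\sigma_i^2e^{-\beta H-\lambda\Sigma}\ \ge\ \tfrac12e^{-r}\operatorname{tr}e^{-Y}\ \ge\ \kappa\operatorname{tr}e^{-\beta H-\lambda\Sigma},\qquad\kappa=\tfrac12e^{-2r}.
$$

Summing over traps and integrating over $\lambda$ yields $\log\operatorname{tr}e^{-\beta H-\Sigma}\le\log Z-\kappa|\mathcal T|$.

Let $w$ be the total weight of the eigenstates with $\langle\Sigma\rangle_n\le\kappa|\mathcal T|/2$. Use their normalized Gibbs mixture as a trial state in the variational principle for $\beta H+\Sigma$. This gives

$$
\log(wZ_{1/2})-\kappa|\mathcal T|/2\le\log Z-\kappa|\mathcal T|.
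$$

By Lemma 5, $w\le\exp[-\kappa up_0N/2+o(N)]$.

The constant $\kappa$ does not depend on $k_0$. We may therefore choose $\eta\le\min(\delta/4,\kappa^2/8C_1)$ first, and then take $k_0$ from Lemma 3. By (7), all remaining eigenstates have $q_n\ge(\kappa up_0)^2/16$. The excluded disorder has probability at most $u+\eta+o(1)<\delta$. ∎

Having obtained order unconditionally, we show that extreme fields are not essential to it. Reference [8] argued informally from integrals of motion to symmetry breaking. Lemma 1 turns that argument into a proof when the interaction has a weak random tail. With $Z_x=2z_x$, take the half chain of Ref. [6],

$$
H_+=\sum_xh_xZ_x+\sum_I\gamma^{|I|}\xi_I\hat W_I. \tag{8}
$$

Here $I$ runs over intervals, and all $h_x,\xi_I$ are independent and uniform on $[0,1]$. The $\hat W_I$ are fixed Hermitian operators on $I$ of norm at most one. We set $\hat W_{[x,y]}=Z_xZ_y$ for $y-x\ge2$. The one- and two-site terms are arbitrary and may be XXZ bonds.

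Let $H=H_++H_-+V_0$, where $H_-$ is the mirror image of $H_+$. The term $V_0$ is any fixed mirror-symmetric coupling of the two central sites with $\|V_0\|\le1$. The hypothesis LLA$(C_0,\nu)$ says that, on every interval $J$ of the half chain, the smallest level spacing is below $s$ with probability at most $C_0^{|J|}s^\nu$, for all $s>0$.

**Theorem 2.** *For all $C_0,\nu,\delta>0$ there is $\gamma_1>0$ with the following property. If $\gamma<\gamma_1$ and $H_+$ obeys LLA$(C_0,\nu)$, then for large $N$, with probability at least $1-\delta$, the average of $q_n$ over all $4^N$ eigenstates of $H$ is at least $\frac14-\delta$.*

As $N\to\infty$, the value $\frac14$ is the largest possible, since $4^{-N}\operatorname{tr}\sigma_i^2\sigma_j^2=\frac14$ for $i\ne j$.

*Proof.* We use Theorem 1 and Corollaries 1 and 3 of Ref. [6]. For small $\gamma$ they provide a unitary $U$ diagonalizing $H_+$, a random set $\mathcal R$, and constants $c,\alpha\in(0,1)$ and $C$ independent of $\gamma$ and $N$, such that:

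1. For every interval $I$, $\mathbb P(|I\cap\mathcal R|\ge|I|/2)\le\gamma^{c|I|^\alpha}$.
2. Both $UZ_xU^\dagger$ and $U^\dagger Z_xU$ are sums of operators $O_J$ supported on intervals $J\ni x$, with $\sum_J\gamma^{-c|J\setminus(\mathcal R\cup\{x\})|}\|O_J\|\le C$.
3. For $x\notin\mathcal R$, the diagonal entries of $U^\dagger Z_xU$ are within $C\gamma^c$ of those of $Z_x$.

Fix a small $\theta$ and let $\ell=c\theta N/10$. Let $\mathcal G$ be the set of sites $x\ge\theta N$ with $x,x\pm1\notin\mathcal R$. By property 1 and Markov's inequality, $\mathcal G$ misses fewer than $\ell/8$ sites of $[\theta N,N]$, except with probability $C\gamma^c/\theta$.

For $x\in\mathcal G$, property 2 puts $U^\dagger Z_xU$ within $C\gamma^c$ of a one-site operator. This operator has norm at most $1+C\gamma^c$, and by property 3 its diagonal entries are $\pm1+O(\gamma^c)$. Hence $\tilde Z_x=UZ_xU^\dagger$ is within $\eta=C\gamma^{c/2}$ of $Z_x$. Properties 1 and 2 also give, with high probability and for all $x\in\mathcal G$,

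$$
\|[H,\tilde Z_x]\|=\|[V_0,\tilde Z_x]\|\le C\gamma^{c\theta N/3}.
$$

Consider $P_x=\frac12(Z_x+Z_{\bar x})$ and $P_{xy}=\frac12(Z_xZ_y+Z_{\bar x}Z_{\bar y})$, for $x,y\in\mathcal G$ with $2\le|x-y|\le\ell$. By the preceding bounds, each is within $C\eta$ of its average over the time $\tau=\gamma^{-c\theta N/4}$.

Each also multiplies its own random coefficient in $H$, of density at most $\gamma^{-\ell-1}$. The bound in Lemma 1 is then at most $2\cdot16^N\gamma^{c\theta N/8}$, which is exponentially small for small $\gamma$. A union bound shows that, with high probability, all these operators are within $C\eta$ of functions of $H$.

Let $\mathrm d(O)$ be the normalized Hilbert–Schmidt distance from $O$ to the operators diagonal in the eigenbasis. For operators of norm at most one, $\mathrm d(OO')\le\mathrm d(O)+\mathrm d(O')$. The identities $\sigma_x^2=1-P_x^2$ and $\sigma_x\sigma_y=P_{xy}-P_xP_y$ give

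$$
\mathrm d(\sigma_x^2)\le C\eta,\qquad \mathrm d(\sigma_x\sigma_y)\le C\eta
$$

for the sites and pairs above.

If $x,y\in\mathcal G$ and $|x-y|>\ell$, choose $k\ge2$ sites $x_l\in\mathcal G$ between them, at distances from $x$ between $\ell/2$ and $3\ell/4$. Then

$$
\sigma_x\sigma_y\Big[1-\prod_{l\le k}(1-\sigma_{x_l}^2)\Big]=\sum_{l\le k}(\sigma_x\sigma_{x_l})(\sigma_{x_l}\sigma_y)\prod_{l'<l}(1-\sigma_{x_{l'}}^2).
$$

The product on the left has normalized Hilbert–Schmidt norm $2^{-k/2}$. Therefore

$$
\mathrm d(\sigma_x\sigma_y)\le2^{-k/2}+Ck^2\eta+\sum_l\mathrm d(\sigma_{x_l}\sigma_y).
$$

Iterating at most $20/(c\theta)$ times gives $\mathrm d(\sigma_x\sigma_y)\le Ck^{20/(c\theta)}(2^{-k/2}+k^2\eta)$.

Finally, $4^{-N}\sum_n\langle\sigma_x\sigma_y\rangle_n^2=\frac14-\mathrm d(\sigma_x\sigma_y)^2$ for $x\neq y$, and the omitted pairs form a fraction $O(\theta)$ of all pairs. Choose $\theta$ small, then $k$ large, then $\gamma$ small. ∎

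We now return to Eq. (1) and prove that order is absent at the spectral edges. The argument adapts the convexity idea of Aizenman and Wehr [17] to all states of low energy density. Let $E_{\min}$ be the ground-state energy, and put $p_A=\mathbb P(|\varepsilon_x|\ge A)>0$.

**Theorem 3.** *Let $W>0$ and $0\le p<1$, with $t,\Delta$ arbitrary. For $A>2|\Delta|$ and $N\ge A/p_A$,*

$$
\mathbb E\,\sup\big\{q(\psi):\ \langle\psi|H|\psi\rangle-E_{\min}\le Np_A/A\big\}\le C\,(AW)^{-1/4}, \tag{9}
$$

*where $C$ depends only on $t$ and $\Delta$. The same holds at the top of the spectrum. At half filling, the ground and ceiling states have $q\to0$ in probability, and*

$$
\lim_{\beta\to\pm\infty}\ \limsup_{N\to\infty}\ \mathbb E\sum_nw_nq_n=0. \tag{10}
$$

*Proof.* Consider first the isolated right half, with Hamiltonian $H_+$, in any state of excitation energy $e$. Fix one sublattice $\mathcal P$. Cut the chain at the set $\mathcal C$ of sites of the other sublattice with $|\varepsilon_x|\ge A$.

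For $x\in\mathcal C$, let $Q_x$ project on the occupation disfavored by $\varepsilon_x$, which costs at least $A$. The adjacent hopping $T_x$ is off-diagonal in $Q_x$ and has norm at most $|t|$. Thus

$$
T_x\ge-\tfrac A2Q_x-\frac{2t^2}A.
$$

Replacing $z_x$ by its favored value in the interaction makes an error of at most $|\Delta|Q_x$. With these boundary values, let $H_B$ be the Hamiltonians of the blocks between the cuts. Then

$$
H_+\ge\sum_BH_B-\sum_{x\in\mathcal C}\Big(\frac{|\varepsilon_x|}2+\frac{2t^2}A\Big).
$$

Use the product of block ground states, with the cut sites in their favored occupations, as a trial state. The block excitation energies $e_B\ge0$ then satisfy

$$
\sum_Be_B\le e+2t^2|\mathcal C|/A. \tag{11}
$$

Let $F(h)$ be the ground-state energy of $H_B$ as a function of its $m_B$ fields on $\mathcal P$. Let $\mu_B$ be the vector of expectations $\langle z_x\rangle$ on those sites, and $\mu_B^0$ the same vector in a fixed block ground state. For any change $u$ of the fields, the variational principle gives

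$$
R(u):=F(h)+\mu^0_B\cdot u-F(h+u)\ge0,\qquad(\mu_B^0-\mu_B)\cdot u\le e_B+R(u).
$$

Take the positive part of the second inequality and average over $u=b\xi$, where $\xi$ is a standard Gaussian vector and $b>0$. In the Euclidean norm,

$$
|\mu_B-\mu^0_B|\le\frac{\sqrt{2\pi}}b\,(e_B+R_B),\qquad R_B=F(h)-\mathbb E_\xi F(h+b\xi). \tag{12}
$$

The quantity $R_B$ does not depend on the state.

Condition on $v$ and on the other sublattice. Adding $b\xi$ then simply changes the Gaussian width from $W$ to $\sqrt{W^2+b^2}$. Since $F$ is $\frac12$-Lipschitz in each field, the conditional mean of $R_B$ is at most $b^2m_B/(4W)$.

Choose $b^2=Wp_A/A$. Define $Y_1=2t^2|\mathcal C|/A+\sum_BR_B$ and $Y_2=\sum_Bm_B^{3/2}$. Then $\mathbb EY_1\le CNp_A/A$. The block containing a given site of $\mathcal P$ has mean $m_B$ at most $2/p_A$, so $\mathbb EY_2\le N\sqrt{2/p_A}$.

Because $|\mu_B-\mu^0_B|\le\sqrt{m_B}$, we have $\|\mu_B-\mu_B^0\|_1\le m_B^{3/4}|\mu_B-\mu_B^0|^{1/2}$. Cauchy–Schwarz, (11) and (12) give

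$$
\frac1N\sum_{x\in\mathcal P}\big|\langle z_x\rangle-\mu_x^0\big|\le\frac1N\Big[\frac{\sqrt{2\pi}}b\,Y_2\,(e+Y_1)\Big]^{1/2}. \tag{13}
$$

For $e\le CNp_A/A$, the right side has mean at most $C(AW)^{-1/4}$.

Now take a state of the full chain with excitation energy $e$. Only one bounded bond joins the halves, so each half has excitation energy at most $e+C$. Both halves have the *same* reference profile $\mu^0$. Adding (13) over the two halves and the two sublattices gives

$$
\frac1N\sum_i|\langle\sigma_i\rangle|\le\Phi(e+C).
$$

Here $\Phi$ is a random concave increasing function that does not depend on the state.

To bound two-point functions, measure $n_j$ and $n_{\bar j}$. This raises the mean energy by at most $2|t|$. Apply the last inequality to each outcome and use concavity. The result is $N^{-1}\sum_i|\langle\sigma_i\sigma_j\rangle|\le\Phi(e+C')$ for every $j$. Hence $q\le\Phi(e+C')$, which proves (9).

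For $\beta>0$, Lemma 5 and the entropy bound $2N\log2$ give

$$
\sum_nw_nE_n-E_{\min}\le\frac{2N\log2}\beta+o(N).
$$

Concavity of $\Phi$ now yields (10) as $\beta\to+\infty$, on taking $A$ arbitrarily large. The lowest half-filled level lies below this mean energy for every $\beta$. Its excitation energy is therefore $o(N)$, and its $q$ tends to zero. Finally, $-H$ is again of the form (1), which gives the statements at the top of the spectrum. ∎

Theorems 1 and 3 together establish quantum inverse freezing in a single nearest-neighbor chain with a fixed disorder distribution. For any $p\in(0,1)$, any $W>0$ and any nonzero hopping and interaction, both spectral edges are free of mirror-glass order. At every finite $\beta$, almost all eigenstates have it. For the Gaussian chain of Ref. [8], Theorem 3 extends the numerical absence of order in the extremal states to all couplings and to all states of vanishing excitation energy density. It does not give the decay rate in $L$ seen in those numerics.

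Several problems remain open. The impurity tail in Theorem 1 is extreme, because Lemma 4 gives only a doubly exponential bound, and the resulting $q_0$ is small. Theorem 2 avoids both drawbacks, but it needs LLA and a random interaction tail. Bulk order in the purely Gaussian nearest-neighbor chain would imply a failure of eigenstate thermalization there, which is itself unproved. Our results therefore neither locate the transition reported in Ref. [8] nor show that it coincides with the MBL transition.

---

[1] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[2] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).

[3] M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[4] D. A. Huse, R. Nandkishore, V. Oganesyan, A. Pal, and S. L. Sondhi, Phys. Rev. B **88**, 014206 (2013).

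[5] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[6] W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.

[7] D. S. Borgnia *et al.*, arXiv:2612.43760.

[8] T. Iadecola and M. Schecter, arXiv:1805.05360.

[9] M. Schecter, T. Iadecola, and S. Das Sarma, arXiv:1808.05220.

[10] Z.-J. Li, Y.-T. Tu, and S. Das Sarma, arXiv:2512.11953.

[11] B. Kloss, J. C. Halimeh, A. Lazarides, and Y. Bar Lev, Nat. Commun. **14**, 3778 (2023).

[12] Y.-T. Tu, Z.-J. Li, and S. Das Sarma, arXiv:2608.00157.

[13] C. L. Baldwin, arXiv:2409.17242.

[14] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[15] J. P. Keating, N. Linden, and H. J. Wells, arXiv:1403.1121; Y. Huang and A. W. Harrow, arXiv:1907.13392.

[16] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001).

[17] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); R. L. Greenblatt, M. Aizenman, and J. L. Lebowitz, Phys. Rev. Lett. **103**, 197201 (2009).
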